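\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bip}{\ell_{\mathrm{bip}}}
\newcommand{\E}{\mathbb{E}}

\title{Implicit representations of distances in weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits per vertex are needed to compute the distance between two vertices from their codes alone?
For $n$-vertex graphs with edge weights in $\{1,\ldots,W\}$, Alstrup, Gavoille, Halvorsen and Petersen [SODA 2016] placed the answer between about $\frac n2\log(\frac W2+1)$ and $\frac n2\log(2W+1)$.
For bipartite graphs, their bounds are a factor of two apart.
We close both gaps asymptotically in $W$.
For general graphs, the answer is $\frac n2\log(\frac W2+O(1))+o(n)$.
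For bipartite graphs with $n$ large in terms of $W$, it is $\frac{3n}{8}\log W+O(n)$, which exceeds the bound obtained by counting the graphs by a factor of $3/2$.
We also show that the known lower bound for general graphs is not tight for any even $W$.
\end{abstract}

{\it Keywords}: Implicit representation; Distance labelling; Weighted graph; Locally bounded covering

\section{Introduction}

A graph is represented implicitly when its description is distributed over the vertices, so that a question about two vertices can be answered from their two codes, or \emph{labels}.
For adjacency this notion was introduced in \cite{KNR}.
For distances it goes back to Graham and Pollak \cite{GP} and Winkler \cite{Win}.
Gavoille, Peleg, P\'erennes and Raz \cite{GPPR} studied it systematically and raised the problem of finding the right label length for general graphs.

In the present paper we consider this problem for graphs whose edges have integer weights between $1$ and $W$.
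Let $\ell(n,W)$ be the optimal length of distance labels for such graphs on $n$ vertices, and let $\bip(n,W)$ be the optimal length for the bipartite ones.
To our knowledge, the best published bounds are those of Alstrup, Gavoille, Halvorsen and Petersen \cite{AGHP}:
\begin{equation}\label{eq:known}
\frac{n-1}{2}\log\left\lceil \frac W2+1\right\rceil\ \le\ \ell(n,W)\ \le\ \frac n2\log(2W+1)+O(\log n\cdot\log(nW)).
\end{equation}
For large $W$ they differ by about $n$ bits.
For bipartite graphs, \cite{AGHP} gives the lower bound $\frac n4\log\lfloor (2W+5)/3\rfloor$, while for $W>1$ the upper bound is the general one.
So here even the leading term was not known.
Both lower bounds come from counting, which leads to the following question: is the optimal label length determined by the number of graphs?

For general graphs, we show that it very nearly is.
By Theorem~\ref{thm:general}, there is an absolute constant $C$ such that
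\[
\ell(n,W)\le \frac n2\log\left(\frac W2+C\right)+o(n),
\]
uniformly for $W\le 2^{n^{1/5}}$.
This reduces the gap in (\ref{eq:known}) to $O(n/W)+o(n)$.
The remaining gap is not merely a defect of the upper bound: by Theorem~\ref{thm:even}, the lower bound in (\ref{eq:known}) can be increased by a linear term for every even $W$.

For bipartite graphs, the answer is negative, and neither of the known bounds has the right leading term.
By Theorems~\ref{thm:bip-upper} and~\ref{thm:bip-lower},
\[
\bip(n,W)=\frac{3n}{8}\log W+O(n)
\]
for every $W$ and all $n\ge n_0(W)$, with an absolute constant in the error term.
These results are asymptotic in $W$.
The constant $C$ is very large, we do not find the exact coefficient of $n$ for any single $W$, and we obtain nothing new for unweighted graphs.

Our labellings resemble the approach to implicit representations taken by Alecu, Alekseev, Atminas, Lozin and Zamaraev \cite{AAALZ}.
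They cover a graph by simple pieces so that each vertex lies in few pieces, a tool from \cite{ACLZ}.
They also describe a vertex by its difference from a nearby vertex in a linear order or a spanning tree.
Both devices have analogues for distances.
A piece is now the set of vertices that store their distance to a common vertex, so that a covering is a hub labelling in the sense of \cite{CHKZ}.
As in \cite{Moon,AGHP}, each pair of vertices is assigned to one of its two members.
Our savings come from using a stored distance twice: for its own pair, and as a part of a longer shortest path.

Section~\ref{sec:pre} contains definitions and tools.
Sections~\ref{sec:general} and~\ref{sec:bip} prove the upper bounds for general and for bipartite graphs, and Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:con} lists some open problems.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple and undirected.
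Logarithms are binary, and $[n]=\{1,\ldots,n\}$.
A graph is \emph{$W$-weighted} if each edge has a weight in $[W]$.
The distance between $u$ and $v$ is denoted $d(u,v)$.
By $I(u,v)$ we denote the set of vertices that lie on shortest paths between $u$ and $v$, including $u$ and $v$.

\subsection{Distance labels}

A \emph{distance labelling} of length $\ell$ for a family of $n$-vertex $W$-weighted graphs assigns a word in $\{0,1\}^\ell$ to each vertex of each graph in the family, so that $d(u,v)$ is a function of the words of $u$ and $v$.
This function, the \emph{decoder}, may depend on $n$ and $W$ but not on the graph.
We place no restriction on its running time.

For upper bounds it suffices to consider connected graphs.
Indeed, we can join the components by bridges, which preserves bipartiteness and the distances inside each component, and add to each label the number of the original component.
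Our labels consist of a bounded number of records.
Separating the records costs $O(\log(nW))$ bits, and short labels are padded.

\subsection{Tools}

A \emph{covering} of a connected graph is a family of vertex sets $S(u)$, one for each vertex $u$, such that $u\in S(u)$ and
\[
S(u)\cap S(v)\cap I(u,v)\ne\emptyset\qquad\text{for all }u,v.
\]
If the label of every vertex $u$ determines $S(u)$ and the distances from $u$ to its members, then we have a distance labelling, because
\[
d(u,v)=\min\{d(u,y)+d(y,v): y\in S(u)\cap S(v)\}.
\]
The following lemma turns small coverings into short labels by recording differences along a spanning tree.
Such differences were applied to distances in \cite{GPPR,AGHP}.

\begin{lemma}\label{lem:differences}
For a family of connected $n$-vertex $W$-weighted graphs, suppose that each graph has a covering by sets of size at most $x\le n$.
Then the family has a distance labelling of length $x\log W+6n+O(\log(nW))$.
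\end{lemma}

\begin{proof}
Number the vertices in the depth-first order of a spanning tree.
The distances between consecutive vertices sum to at most $2nW$.
We record $S(u)$ in $n$ bits.
We then list the distances from $u$ to the members of $S(u)$, in this order, by giving the first one and the successive differences.
By the triangle inequality, the absolute values of the differences sum to at most $2nW$.
Hence the number of possible lists of a given length is at most
\[
nW\cdot 2^x\binom{2nW+x}{x}\le nW\cdot 2^x\,W^x\left(1+\frac1W\right)^{2nW+x}\le nW\cdot W^x(4e^2)^n .
\]
Since $1+\log(4e^2)<6$, the lemma follows.
\end{proof}

We use two classical results from extremal graph theory.
A bipartite graph with parts $X,Y$ is \emph{$\gamma$-regular} if the density between any $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\gamma|X|$ and $|Y'|\ge\gamma|Y|$ differs from the density between $X$ and $Y$ by at most $\gamma$.

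\begin{theorem}[Szemer\'edi, see \cite{KS}]\label{thm:reg}
For all $\gamma>0$ and $k$ there is $t_0$ with the following property.
If the pairs of a set of size $n\ge t_0$ are coloured with $k$ colours, then the set can be partitioned into $t$ parts, where $1/\gamma\le t\le t_0$ and the sizes of the parts differ by at most $1$, so that all but at most $\gamma t^2$ pairs of parts are $\gamma$-regular in every colour.
\end{theorem}

If $\gamma<1/2$, then three $\gamma$-regular graphs of density at least $2\gamma$ between three disjoint sets form a triangle.
Indeed, some vertex of the first set is adjacent to at least a $\gamma$ fraction of each of the other two sets, and there is an edge between its two neighbourhoods.

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RS}]\label{thm:removal}
For every $\alpha>0$ there is $\beta>0$ such that every graph with $N$ vertices and at most $\beta N^3$ triangles can be made triangle-free by deleting at most $\alpha N^2$ edges.
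\end{theorem}

Our last tool is a special case of the inequality of bounded differences \cite{McD}.

\begin{lemma}\label{lem:conc}
Let $Y_1,\ldots,Y_n\in[0,b]$ be functions of a family of independent random variables.
Suppose that each $Y_i$ depends on at most $a$ variables and that each variable affects at most $r$ of the $Y_i$.
Then $\sum Y_i$ exceeds its expectation by $\tau>0$ or more with probability at most $\exp(-2\tau^2/(arnb^2))$.
\end{lemma}

\begin{proof}
If the $j$-th variable affects $r_j$ terms, then changing it changes the sum by at most $br_j$.
The inequality of \cite{McD} gives the bound $\exp(-2\tau^2/\sum_j b^2r_j^2)$, and $\sum_j r_j^2\le r\sum_j r_j\le ran$.
\end{proof}

\section{General graphs}\label{sec:general}

The labelling in \cite{AGHP} allows $2W+1$ possibilities for each pair of vertices.
We reduce this number in two ways.
First, the triangle inequality confines the distances that are at most $W$ to ranges of average size about $W/2$.
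Second, a distance greater than $W$ is a sum of shorter distances, and with positive probability these are stored already.
This makes the values greater than $W$ cheap.

\subsection{Ranges of distances}

For an interval of integers $R=[m,M]\subseteq[2W]$, we define its \emph{excess} $x(R)=\max\{M-W,0\}$ and its \emph{effective size}
\[
\rho(R)=\max\left\{|R\cap[W]|+\frac{x(R)}{16},\ \frac W{16}\right\}.
\]
Thus $W/16\le\rho(R)\le 17W/16$.
The next lemma adapts the counting of finite metric spaces in \cite{MT,KMPS} to this notion of size.
Regularity was used to construct adjacency labels in \cite{BEGS}.

\begin{lemma}\label{lem:ranges}
For every $0<\eps\le 1/64$ there are $t_1$ and $n_1$, independent of $W$, with the following property.
The vertices of every connected $W$-weighted graph with $n\ge n_1$ vertices can be partitioned into at most $t_1$ classes, and every pair of distinct vertices can be given an interval $R(u,v)\subseteq[2W]$ that depends only on the classes of $u$ and $v$, so that
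\begin{enumerate}
\item[(1)] for each $u$, there are at most $\eps^2n$ vertices $v\neq u$ with $\min\{d(u,v),2W\}\notin R(u,v)$;
\item[(2)] the average of $\log\rho(R(u,v))$ over all pairs is at most $\log(W/2+1)+5\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\lceil\eps W\rceil$, $k=\lceil 2/\eps\rceil$ and $\gamma=\eps^4/k$.
The function $d'=\min\{d,2W\}$ is a metric.
We give the pair $uv$ the colour $\lceil d'(u,v)/Q\rceil\in[k]$ and apply Theorem~\ref{thm:reg}.

Consider two parts that are $\gamma$-regular in every colour.
A colour is \emph{frequent} between them if its density is at least $2\gamma$; such a colour exists because $2\gamma k<1$.
Let $a$ and $b$ be the least and the greatest frequent colours.
We give all pairs between the two parts the interval
\[
[m,M]=[(a-1)Q+1,\ \min\{bQ,2W\}].
\]
If $d'(u,v)$ is outside this interval, then the colour of $uv$ is not frequent.
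This happens for at most $\gamma kn^2=\eps^4n^2$ pairs in total, so at most $2\eps^2n$ vertices belong to more than $\eps^2n$ such pairs.
We move these vertices to a new class.

Call a pair \emph{loose} if it meets the new class, lies inside one part, or joins two parts that are not $\gamma$-regular in every colour.
We give all loose pairs the interval $[2W]$.
Now (1) holds.
There are at most $(2\eps^2+\gamma+4\gamma)n^2\le 7\eps^2n^2$ loose pairs.
So for large $n$, the fraction of triples of vertices containing a loose pair is at most $45\eps^2\le\eps$.

Let $R_1,R_2,R_3$ be the intervals of a triple with no loose pair, and let $a_i,b_i,m_i,M_i,x_i$ be their parameters.
We claim that
\begin{equation}\label{eq:product}
\rho(R_1)\rho(R_2)\rho(R_3)\le(W/2+Q)^3 .
\end{equation}
If some $\rho(R_i)$ equals $W/16$, then the product is at most $(17/16)^2W^3/16<W^3/8$.
So assume this is not the case.
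Then each $R_i$ meets $[W]$, and $|R_i\cap[W]|=M_i-x_i-m_i+1$.

The three original parts contain a triangle with colours $b_1,a_2,a_3$.
The triangle inequality for $d'$ gives $(b_1-1)Q<(a_2+a_3)Q$, and hence
\[
M_1\le b_1Q\le(a_2+a_3)Q=m_2+m_3+2Q-2.
\]
Adding the two symmetric inequalities, we get $\sum m_i\ge\frac12\sum M_i-3Q+3$.
Since $M_i-x_i\le W$, it follows that
\[
\sum_i\rho(R_i)\le \frac12\sum_i(M_i-x_i)-\frac12\sum_i x_i+\frac1{16}\sum_i x_i+3Q\le\frac{3W}2+3Q .
\]
The inequality of arithmetic and geometric means now gives (\ref{eq:product}).

Every interval satisfies $\log\rho(R)\le\log(W/2+Q)+2$.
Averaging over all triples, we see that the average in (2) is at most $\log(W/2+Q)+2\eps$.
Finally, $W/2+Q\le(W/2+1)(1+2\eps)$, which proves (2).
\end{proof}

\subsection{Sharing the pairs}

Lemma~\ref{lem:ranges} controls an average, whereas we need to bound every label.
The next lemma divides the cost of each pair between its two vertices so that all vertices pay the same amount.

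\begin{lemma}\label{lem:balance}
Let $W\ge2^{16}$, and let $c(u,v)=c(v,u)\in[\log W-4,\log W+2]$ be numbers assigned to the pairs of $[n]$, with average $\bar c$.
Then there are numbers $p(u,v)\in[\frac14,\frac34]$ such that $p(u,v)+p(v,u)=1$ and
\[
\sum_{v\ne u}p(u,v)\,c(u,v)=\frac{n-1}2\,\bar c\qquad\text{for every }u.
\]
\end{lemma}

\begin{proof}
Let $C_u=\sum_{v\ne u}c(u,v)$, and consider the linear system
\[
\sum_{v\ne u}c(u,v)\big(\psi(u)-\psi(v)\big)=\frac{C_u-(n-1)\bar c}{2}\qquad(u\in[n]).
\]
Its matrix is the Laplacian of a complete graph with positive weights, and its right-hand sides sum to zero.
Hence it has a solution $\psi$.
The numbers $p(u,v)=\frac12+\psi(v)-\psi(u)$ satisfy the required equalities.

Let $\psi$ be largest at $u$ and smallest at $u'$.
Subtracting the equation of $u'$ from that of $u$ gives
\[
(\log W-4)\,n\,\big(\psi(u)-\psi(u')\big)\le\frac{C_u-C_{u'}}2\le3n .
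\]
Therefore $\psi(u)-\psi(u')\le1/4$.
\end{proof}

\subsection{The labelling}

To deal with long distances we sample vertices on shortest paths, as in \cite{BCE,ADKP}.
Here, however, we sample only among distances that have been paid for already.
For integers $h\ge1$, let $\kappa(h)=1/(8\log(2h))$.
For $h\ge2$, let
\[
\mu(h)=\min\{h-1,\lceil\log^3(2h)\rceil\},\qquad \pi(h)=\big(1-\kappa(h)^2\big)^{\mu(h)} .
\]
We have $\pi(h)<1$ for all $h\ge2$, and $\pi(h)\le\exp(-\log(2h)/64)$ for large $h$.
Consequently, there is an absolute constant $s\ge1$ such that
\begin{equation}\label{eq:s}
\frac{1-\pi(h)}{8}\,\log s\ \ge\ \big(\kappa(h)+\pi(h)\big)\log(16h^2)\qquad\text{for all }h\ge2 .
\end{equation}

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property.
For every $\delta>0$ there is $n_0$ such that, for all $n\ge n_0$ and all $W\le2^{n^{1/5}}$,
\[
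\ell(n,W)\le\frac n2\log\left(\frac W2+C\right)+\delta n .
\]
\end{theorem}

\begin{proof}
Let $C=2^{17}s$.
For $W<2^{16}s$ the statement follows from (\ref{eq:known}), so assume $W\ge2^{16}s$.
Let $\eps=\min\{\delta/30,1/64\}$, and let $G$ be a connected $W$-weighted graph on $n$ vertices, where $n$ is large.
We apply Lemma~\ref{lem:ranges} and number the vertices so that every class is a set of consecutive numbers.
The \emph{header} of $G$ consists of the sizes of the classes and the intervals of the pairs of classes.
It takes $O(\log(nW))$ bits and is included in every label.

\paragraph{Weights of symbols.}
For a positive integer $j$, let $h(j)=\lceil j/W\rceil$ and
\[
w_0(j)=\begin{cases}1,&\text{if } j\le W,\\ 1/(16h(j)^2),&\text{if } j>W.\end{cases}
\]
The values $j>W$ have total weight less than $W/16$.
A \emph{symbol} is an integer in $[nW]$ or the sign $\bot$.
For a pair $uv$ with $R=R(u,v)$, we define
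\[
w_{uv}(\bot)=s,\qquad
w_{uv}(j)=\begin{cases}w_0(j),&\text{if }\min\{j,2W\}\in R,\\ \eps\, w_0(j),&\text{otherwise.}\end{cases}
\]
The values $j>W$ with $\min\{j,2W\}\in R$ have total weight at most $x(R)/16$.
Indeed, if $2W\notin R$, then there are at most $x(R)$ of them, and if $2W\in R$, then $x(R)=W$.
So the total weight of all symbols is at most
\[
s+\rho(R)+2\eps W\ \le\ \rho(R)\left(1+\frac{16s}W+32\eps\right)=:z(u,v).
\]
Let $c(u,v)=\log z(u,v)$.
The factor in brackets is at most $2$, so $c(u,v)\in[\log W-4,\log W+2]$.
By Lemma~\ref{lem:ranges}(2), the average of these numbers satisfies
\begin{equation}\label{eq:cbar}
\bar c\le\log\left(\frac W2+1\right)+\log\left(1+\frac{16s}W\right)+52\eps\le\log\left(\frac W2+C\right)+52\eps .
\end{equation}
Let $p(u,v)$ be given by Lemma~\ref{lem:balance}.
The weights $w_{uv}$ and the numbers $z(u,v)$ and $p(u,v)$ are all determined by the header.

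\paragraph{A random covering.}
A \emph{table} is a family of numbers $\xi(u,v)$, independent and uniform in $[0,1]$ for $u<v$, with $\xi(v,u)=1-\xi(u,v)$.
For the moment, we assume that the decoder knows the table.
We say that
\begin{itemize}
\item $u$ \emph{owns} $v$ if $\xi(u,v)\le p(u,v)$;
\item $u$ \emph{keeps} $v$ if $\xi(u,v)\le\kappa(h(d(u,v)))$.
\end{itemize}
In every pair, at least one vertex owns the other.
Since $\kappa\le1/8$, a vertex owns every vertex that it keeps.

Call a pair $uv$ \emph{long} if $h=h(d(u,v))\ge2$.
A shortest path between $u$ and $v$ then has at least $h-1$ inner vertices, and we fix a set $T(u,v)$ of $\mu(h)$ of them.
A vertex is \emph{popular} for $u$ if it belongs to $T(u,v)$ for more than $\sqrt n$ vertices $v$.
Since $h\le n$, only $O(\sqrt n\log^3n)$ vertices are popular for $u$.
We say that $u$ \emph{skips} $v$ if
\begin{enumerate}
\item[(a)] the pair $uv$ is long, and $u$ owns $v$ but does not keep it;
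\item[(b)] there is $y\in T(u,v)$ such that $v$ keeps $y$, and either $u$ keeps $y$ or $y$ is popular for $u$.
\end{enumerate}
Let $S(u)$ consist of $u$, the vertices popular for $u$, and the vertices that $u$ owns and does not skip.

These sets form a covering.
To see this, let $u$ own $v$.
If $u$ does not skip $v$, then $v\in S(u)\cap S(v)$.
Otherwise, the vertex $y$ from (b) lies in $S(u)\cap S(v)\cap I(u,v)$, because a kept vertex is never skipped.

\paragraph{The labels.}
For each $v$ owned by $u$, let $\sigma_v=\bot$ if $u$ skips $v$, and $\sigma_v=d(u,v)$ otherwise.
The label of $u$ consists of
\begin{enumerate}
\item the header and the number of $u$;
\item the vertices popular for $u$ and their distances from $u$;
\item a code for the sequence of the symbols $\sigma_v$.
\end{enumerate}
The first two records take $O(\sqrt n\log^3n\cdot\log(nW))=o(n)$ bits.
The first record and the table determine which vertices $u$ owns.
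Define
\[
Y_v=\begin{cases}\log\big(z(u,v)/w_{uv}(\sigma_v)\big),&\text{if $u$ owns $v$},\\0,&\text{otherwise.}\end{cases}
\]
The ratios $w_{uv}(\sigma)/z(u,v)$ sum to at most $1$ over all symbols $\sigma$.
Hence, by Kraft's inequality, there is a prefix code in which the third record takes at most $\sum_vY_v+1$ bits.
The label determines $S(u)$ and the distances from $u$ to its members.

Let us estimate $\E Y_v$, assuming first that $\min\{d(u,v),2W\}\in R(u,v)$.
If the pair is not long, then $\E Y_v=p(u,v)c(u,v)$.
Let the pair be long, and let $h=h(d(u,v))$.
Every $y\in T(u,v)$ is closer than $d(u,v)$ to both $u$ and $v$, so it is kept by both with probability at least $\kappa(h)^2$.
These events are independent of each other and of $\xi(u,v)$.
Thus (b) fails with probability at most $\pi(h)$.

It follows that $u$ skips $v$ with probability at least $(1-\pi(h))/8$, and that $u$ owns $v$ without skipping it with probability at most $\kappa(h)+\pi(h)$.
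By (\ref{eq:s}),
\[
\E Y_v\le p(u,v)c(u,v)+\big(\kappa(h)+\pi(h)\big)\log(16h^2)-\frac{1-\pi(h)}8\log s\le p(u,v)c(u,v).
\]
For each of the at most $\eps^2n$ remaining vertices $v$, the same bound holds with an additional term $\log(1/\eps)$.
By Lemma~\ref{lem:balance} and (\ref{eq:cbar}),
\[
\E\sum_vY_v\le\frac n2\log\left(\frac W2+C\right)+27\eps n .
\]

Each $Y_v$ lies between $0$ and $O(\log(nW))$ and depends on $O(\log^3n)$ entries of the table.
The entry of a pair $uy$ affects $Y_y$ and at most $\sqrt n$ other terms; it affects no other term if $y$ is popular for $u$.
The entry of a pair $vy$ not containing $u$ can affect only $Y_v$ and $Y_y$.
Since $\log W\le n^{1/5}$, Lemma~\ref{lem:conc} shows that $\sum_vY_v$ exceeds its expectation by $\eps n$ with probability at most $\exp(-\Omega(n^{1/10}/\log^3n))$.
So with probability at least $1/2$, all $n$ labels have length at most $\frac n2\log(\frac W2+C)+29\eps n$.
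In this case we call the table \emph{good} for $G$.

\paragraph{Fixing the tables.}
We finish with the argument of Newman \cite{New}.
There are at most $(W+1)^{n^2/2}$ $W$-weighted graphs on $[n]$.
For each connected one, fix the choices made above before the table was drawn.
Now draw $N=\lceil n^2\log(W+1)\rceil$ independent tables.
The probability that some graph has no good table among them is at most $(W+1)^{n^2/2}2^{-N}<1$.
We fix a list containing a good table for every graph and make it a part of the decoder.
Adding to each label the index of a good table costs $O(\log n)$ bits, and the theorem follows.
\end{proof}

Together with the lower bound in (\ref{eq:known}), this has the following consequence.

\begin{corollary}
If $W\to\infty$ and $W\le2^{n^{1/5}}$, then $\ell(n,W)=\frac n2\log\frac W2+o(n)$.
\end{corollary}

\section{Bipartite graphs}\label{sec:bip}

In a bipartite graph, a shortest path between two vertices of the same part passes through a vertex $y$ of the other part.
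We first show that, at a negligible cost, one of the two ends can be assumed to know its distance to $y$.
The connection between hub labellings and the theorem of Ruzsa and Szemer\'edi is due to Kosowski, Uzna\'nski and Viennot \cite{KUV}, who applied it to sparse graphs.
The next lemma is a version for graphs of arbitrary density.

\begin{lemma}\label{lem:lists}
For all $W$ and $\eps>0$, every sufficiently large connected $W$-weighted graph on $n$ vertices has sets $L(u)\ni u$ of size at most $\eps n$ such that every pair $u,v$ satisfies
\[
L(u)\cap L(v)\cap I(u,v)\ne\emptyset\qquad\text{or}\qquad I(u,v)\subseteq L(u)\cup L(v).
\]
\end{lemma}

\begin{proof}
We may assume $\eps<1$.
Let $\lambda=\eps/11$, and choose an integer $K$ with $(1-\lambda)^K\le\lambda^2$.
A pair is \emph{thin} if $|I(u,v)|\le K$, and \emph{thick} otherwise.
A thin pair has distance at most $KW$.

Put each vertex into a set $H$ independently with probability $\lambda$.
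By Markov's inequality, we can fix $H$ so that $|H|\le3\lambda n$ and at most $2\lambda^2n^2$ thick pairs have $I(u,v)\cap H=\emptyset$.
We \emph{mark} these pairs.

For $a,b\in[KW]$, form a tripartite graph on three copies of the vertex set, with the following edges:
\begin{itemize}
\item $u_1y_2$ if $d(u,y)=a$;
\item $y_2v_3$ if $d(y,v)=b$;
\item $u_1v_3$ if $uv$ is thin and $d(u,v)=a+b$.
\end{itemize}
A triangle $u_1y_2v_3$ has $y\in I(u,v)$, so there are at most $Kn^2$ triangles.
By Theorem~\ref{thm:removal}, for large $n$ they can be destroyed by deleting at most $\lambda^2n^2/(KW)^2$ edges.
For all $a$ and $b$, we mark the pairs of vertices corresponding to the deleted edges.

At most $3\lambda^2n^2$ pairs are marked.
Hence the set $H'$ of vertices that belong to more than $\lambda n$ marked pairs has size at most $6\lambda n$.
For $u\in H'$, let $L(u)=H\cup H'$.
For $u\notin H'$, let $L(u)$ consist of $H\cup H'\cup\{u\}$ and all $v$ such that $uv$ is marked.
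Then $|L(u)|\le10\lambda n+1\le\eps n$.

The first alternative of the lemma holds if $u$ or $v$ is in $H'$, if $uv$ is marked, or if $uv$ is thick and unmarked.
In the remaining case, $u,v\notin H'$ and the pair $uv$ is thin and unmarked.
Every $y\in I(u,v)\setminus\{u,v\}$ then gives a triangle in one of the tripartite graphs.
So $uy$ or $yv$ is marked, which means that $y\in L(u)\cup L(v)$.
\end{proof}

\begin{lemma}\label{lem:three-eighths}
For all $W$ and $\eps>0$, every sufficiently large connected $W$-weighted bipartite graph on $n$ vertices has a covering by sets of size at most $(3/8+3\eps)n$.
\end{lemma}

\begin{proof}
Let the parts be $A$ and $B$, and let $\alpha=|A|/n$.
Take the sets $L(u)$ from Lemma~\ref{lem:lists}.
Call a pair $uv$ \emph{open} if $u$ and $v$ are in the same part and $L(u)\cap L(v)\cap I(u,v)=\emptyset$.

For each open pair $uv$, fix a vertex $y\in I(u,v)$ in the other part.
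By Lemma~\ref{lem:lists}, $y$ belongs to exactly one of $L(u)$ and $L(v)$.
If $y\in L(v)$, we call the ordered pair $(u,y)$ the \emph{witness} of $uv$; otherwise the witness is $(v,y)$.
A vertex $y$ is \emph{popular} for $u$ if $(u,y)$ is the witness of more than $\sqrt n$ pairs.
At most $\sqrt n$ vertices are popular for $u$.

We choose an owner for every pair independently.
For $a\in A$ and $b\in B$, the vertex $a$ owns $b$ with probability $\alpha$, and otherwise $b$ owns $a$.
Inside a part, the owner is chosen by a fair coin.
A witness $(x,y)$ is \emph{available} if $x$ owns $y$ or $y$ is popular for $x$.
Let $S(u)$ consist of
\begin{enumerate}
\item $L(u)$ and the vertices popular for $u$;
\item the vertices of the other part owned by $u$;
\item the vertices $v$ owned by $u$ such that $uv$ is open and its witness is not available.
\end{enumerate}
This is a covering.
The only case that needs an argument is an open pair $uv$ with an available witness, say $(u,y)$.
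In this case $y\in S(u)$ and $y\in L(v)\subseteq S(v)$.

For $u\in A$, the expected number of vertices of types 2 and 3 is at most
\[
\alpha|B|+\tfrac12(1-\alpha)|A|=\tfrac32\alpha(1-\alpha)n\le\tfrac38n .
\]
For $u\in B$, it is at most $(1-\alpha)|A|+\frac12\alpha|B|$, which is the same quantity.
For fixed $u$, this number is a sum of at most $n$ indicators.
Each indicator depends on at most two random choices, and each choice affects at most $\sqrt n+1$ indicators.
By Lemma~\ref{lem:conc}, the sum exceeds its expectation by $\eps n$ with probability at most $\exp(-\Omega(\sqrt n))$.
Hence some outcome gives $|S(u)|\le(3/8+2\eps)n+\sqrt n$ for all $u$.
\end{proof}

\begin{theorem}\label{thm:bip-upper}
For every $W$ and all sufficiently large $n$,
\[
\bip(n,W)\le\frac{3n}8\log W+7n .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:three-eighths} with $\eps=1/(6\log(2W))$, and then Lemma~\ref{lem:differences}.
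\end{proof}

\section{Lower bounds}\label{sec:lower}

Counting the graphs does not take into account that some information has to be stored twice.
This happens when two disjoint sets of vertices can each recover it without the other.
The same effect underlies the lower bound for trees in \cite{GPPR}.
We express it through Shannon entropy $\mathrm H$ and mutual information $\mathrm I$.
For a set $U$ of vertices, let $D_U$ be the matrix of distances between the vertices of $U$.

\begin{lemma}\label{lem:cut}
Suppose a family of graphs on a fixed vertex set has a distance labelling of length $\ell$.
Let $A$ and $B$ be disjoint sets of vertices.
Then, for a graph drawn from any distribution on the family,
\[
(|A|+|B|)\,\ell\ \ge\ \mathrm H(D_{A\cup B})+\mathrm I(D_A;D_B).
\]
\end{lemma}

\begin{proof}
Let $X_A$ and $X_B$ be the tuples of labels of $A$ and $B$. Then
\[
(|A|+|B|)\,\ell\ge \mathrm H(X_A)+\mathrm H(X_B)=\mathrm H(X_A,X_B)+\mathrm I(X_A;X_B).
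\]
The matrices $D_A$, $D_B$ and $D_{A\cup B}$ are functions of $X_A$, $X_B$ and $(X_A,X_B)$, respectively.
Passing to functions increases neither entropy nor mutual information.
\end{proof}

In both constructions below, $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,\ldots,b_m\}$, and each $a_ib_i$ is an edge of weight $q$.
We call these edges \emph{light} and all other edges \emph{heavy}.
Isolated vertices are added to make the total number of vertices $n$.

\subsection{Bipartite graphs}

There are at most $2^n(W+1)^{n^2/4}$ $W$-weighted bipartite graphs on $[n]$, so counting them cannot prove more than $\frac n4\log(W+1)+1$.
The next theorem shows that the leading term in Theorem~\ref{thm:bip-upper} is nevertheless optimal.

\begin{theorem}\label{thm:bip-lower}
For all $W\ge4$ and $n\ge4$,
\[
\bip(n,W)\ge\frac{3(n-3)}8\log\left\lfloor\frac W4\right\rfloor .
\]
\end{theorem}

\begin{proof}
Let $q=\lfloor W/4\rfloor$ and $m=\lfloor n/2\rfloor$.
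For $i<j$, we give the edge $a_ib_j$ a weight $x_{ij}\in\{2q+1,\ldots,3q\}$ and the edge $a_jb_i$ a weight $y_{ij}\in\{3q+1,\ldots,4q\}$.
All these weights are chosen uniformly and independently.

A path with two heavy edges has length greater than $4q$, and so does a path with one heavy and two light edges.
Inspecting the remaining paths, we find that for $i<j$,
\[
d(a_i,a_j)=d(b_i,b_j)=q+x_{ij},\qquad d(a_j,b_i)=y_{ij}.
\]
Thus $D_{A\cup B}$ determines all the weights, and each of $D_A$ and $D_B$ determines all the $x_{ij}$.
By Lemma~\ref{lem:cut},
\[
2m\,\bip(n,W)\ge2\binom m2\log q+\binom m2\log q .
\]
Since $m-1\ge(n-3)/2$, the theorem follows.
\end{proof}

\begin{corollary}
For every $W$ and all $n\ge n_0(W)$, we have $\bip(n,W)=\frac{3n}8\log W+O(n)$, with an absolute constant in the error term.
\end{corollary}

\subsection{General graphs}

Finally, we show that the constant $C$ in Theorem~\ref{thm:general} cannot be replaced by $1$, even for large $W$.

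\begin{theorem}\label{thm:even}
For every even $W$ there is $\eta>0$ such that
\[
\ell(n,W)\ge\frac n2\left(\log\left(\frac W2+1\right)+\eta\right)-O(1)
\]
as $n\to\infty$. In particular, $\ell(n,2)\ge0.525\,n$ for large $n$.
\end{theorem}

\begin{proof}
Let $q=W/2$ and $m=\lfloor(n-1)/2\rfloor$.
We add one vertex joined to all of $A\cup B$ by edges of weight $q+1$.
For $i<j$, consider the four pairs between $\{a_i,b_i\}$ and $\{a_j,b_j\}$.
Each of them independently receives one of $q+1$ equally likely states: a non-edge, or an edge of one of the weights $q+1,\ldots,2q$.

The distances between the vertices of $A\cup B$ are at most $W+2$.
A path with one heavy and one light edge has length at least $W+1$.
A path with two heavy edges, or with one heavy and two light edges, has length at least $W+2$.
Hence the distance of each random pair is its weight if the pair is an edge, and exceeds $W$ otherwise.
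Therefore $D_{A\cup B}$ determines all the states, and
\[
\mathrm H(D_{A\cup B})=4\binom m2\log(q+1).
\]

Let $F_{ij}=1$ if $a_ib_j$ or $a_jb_i$ is an edge of weight $q+1$, and $F_{ij}=0$ otherwise.
If $a_ia_j$ is a non-edge, then $d(a_i,a_j)=W+2-F_{ij}$, and the same holds for $b_ib_j$.
So each of $d(a_i,a_j)$ and $d(b_i,b_j)$ reveals the state of its own pair, and reveals $F_{ij}$ exactly when that state is a non-edge.
The two states and $F_{ij}$ are independent.
It follows that the mutual information of the two distances is
\[
\iota=\frac{\mathrm H(F_{12})}{(q+1)^2}>0 .
\]
Different pairs $i<j$ are independent, so $\mathrm I(D_A;D_B)=\binom m2\iota$.
Lemma~\ref{lem:cut} now gives
\[
\ell(n,W)\ge(m-1)\left(\log(q+1)+\frac\iota4\right),
\]
and we take $\eta=\iota/4$.
For $W=2$, we have $F_{12}=0$ with probability $1/4$, so that $\mathrm H(F_{12})>0.81$ and $\eta>0.0506$.
\end{proof}

\section{Conclusion}\label{sec:con}

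We have determined the optimal length of distance labels for $W$-weighted graphs up to $O(n/W)+o(n)$ bits, and its leading term for $W$-weighted bipartite graphs.
Several questions remain.
The first is to find the exact coefficient of $n$ for each fixed $W\ge2$.
In particular, is the lower bound in (\ref{eq:known}) tight for large odd $W$, where the construction of Theorem~\ref{thm:even} does not apply?

Second, Theorem~\ref{thm:bip-lower} holds for all $W\geq 4$, but the matching upper bound relies on triangle removal and needs $n$ to be very large in terms of $W$.
We do not know whether the constant $3/8$ remains correct when $W$ is polynomial in $n$.
Finally, the labels of \cite{AGHP} can be decoded in constant time, and it is open whether this is possible for labels as short as ours.

\end{document}
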